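\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{merging}[theorem]{Merging Lemma}
\newtheorem{separation}[theorem]{Separation Theorem}
\newtheorem{dualisability}[theorem]{Dualisability Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\CB}{\mathbf C}
\newcommand{\MB}{\mathbf M}
\newcommand{\SB}{\mathbf S}
\newcommand{\UB}{\mathbf U}
\newcommand{\MT}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\CA}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Cnu}{\textup{(nu)}}
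\newcommand{\Cma}{\textup{(ma)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Full dualities via separation of subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite algebras are fully dualisable, among those whose compatible partial operations factor through boundedly many compatible total operations. No congruence identity is assumed. The class contains all self-injective algebras, all generators of quasivarieties with the relative congruence extension property, and all finite algebras in congruence-distributive varieties. Within it, dualisability, full dualisability, strong dualisability and dualisability by an alter ego of finite type coincide. They are equivalent to two explicit term conditions, and they are decidable. It follows that one can decide, for an arbitrary finite algebra of finite signature, whether it has a strong duality without partial operations. The proofs rest on a characterisation of the finitely generated quasivarieties in which subalgebras can be separated from points.
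\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of full dualities. For a large class of finite algebras, we show that there are only two obstacles: a missing local near-unanimity term and a missing local Mal'cev term. We also show how to detect these obstacles by an algorithm.

Sections~\ref{sec:dual}--\ref{sec:terms} contain the background and the two term conditions, which we illustrate in Section~\ref{sec:ex}. Our central result, the Separation Theorem~\ref{thm:sep}, is proved in Sections~\ref{sec:merge}--\ref{sec:alg}. Its consequences for full and strong dualities are derived in Sections~\ref{sec:main}--\ref{sec:total}.

\subsection*{Our setting}

A natural duality represents the algebras in the quasivariety $\CA=\ISP(\MB)$ generated by a finite algebra~$\MB$. It does so by means of an \emph{alter ego}, that is, a discrete structure on $M$ whose relations and partial operations are compatible with~$\MB$; see~\cite{CD,DW}. The dualities of Stone and Priestley, the duality for semilattices, and Pontryagin duality in bounded exponent are all of the best possible kind: they are strong, and their alter egos have finite type and no proper partial operations.

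None of these features is automatic. An algebra can be dualisable without being fully dualisable (Hyndman and Willard~\cite{HW}), and it can be strongly dualisable without being dualised by any alter ego of finite type (Pitkethly~\cite{P}).

\subsection*{Problems of interest}

Davey, Pitkethly and Willard~\cite{DPW2} show how to pass from one full duality based on $\MB$ to others. They identify the primary question as that of which algebras have a full duality at all, and why, and they leave it aside. They also point out that partial operations are sometimes unavoidable. We address three questions.
\begin{itemize}
\item Which finite algebras are dualisable, and which are fully dualisable?
\item Can the answer be computed from the operation tables?
\item Which finite algebras have a strong duality without partial operations?
\end{itemize}
For the first two, see also Haviar's survey~\cite{H}.

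The model answer is the one for congruence-distributive varieties. There, a finite algebra is dualisable exactly when it has a near-unanimity term (Davey and Werner~\cite{DW}; Davey, Heindorf and McKenzie~\cite{DHM}), and this is decidable (Mar\'oti~\cite{Mar}). The later general results of Kearnes and Szendrei~\cite{KS} and Moore~\cite{Mo} concern varieties that omit the tame-congruence types $\mathbf 1$ and~$\mathbf 5$. So they do not cover sets, semilattices or algebras built from these.

\subsection*{Our results}

We answer the third question for all finite algebras. We answer the first two under a hypothesis that allows all five types.

\subsubsection*{The factorisation property}
Say that $\MB$ has the \emph{factorisation property} if there is a number $\ell$ such that every compatible partial operation is a restriction of a composite $g(f_1,\dots,f_\ell)$ of compatible operations in which the $f_i$ are total. This is a uniform version of the standard tool for upgrading a duality to a strong one, due to Lampe, McNulty and Willard~\cite{LMW}. It holds if $\MB$ is injective in~$\CA$, if $\CA$ has the relative congruence extension property, or if $\MB$ lies in a congruence-distributive variety (Lemma~\ref{lem:examples}). Bentz, Gillibert and Sequeira~\cite{BGS} established it for affine algebras. We prove the following (Theorem~\ref{thm:dual}).
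\begin{itemize}
\item[] \emph{For a finite algebra with the factorisation property, dualisability, dualisability by an alter ego of finite type, full dualisability and strong dualisability are all equivalent to the conditions \Cnu\ and \Cma\ of Definition~\ref{def:cond}. In finite signature, these conditions are decidable.}
\end{itemize}

\subsubsection*{Dualities without partial operations}
Our second result needs no hypothesis on the algebra (Theorem~\ref{thm:total}).
\begin{itemize}
\item[] \emph{A finite algebra $\MB$ is strongly dualised by an alter ego without proper partial operations if and only if it is injective in $\ISP(\MB)$ and satisfies \Cnu\ and~\Cma. The alter ego can then be taken to have finite type. In finite signature, an algorithm decides whether such an alter ego exists, and constructs one if it does.}
\end{itemize}

\subsubsection*{Separation}
Both results come from a theorem about arbitrary finite algebras. The conditions \Cnu\ and \Cma\ hold exactly when, in each member of~$\CA$, every subalgebra can be separated from every point outside it by a homomorphism into a finite power of~$\MB$. This is a quasivariety form of Mal'cev's finite separability~\cite{Mal}. We show that it always yields a duality of finite type.

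We thereby obtain a single proof of dualisability for near-unanimity algebras~\cite{DW}, for affine algebras~\cite{G,KS}, and for algebras with a compatible semilattice term~\cite{DJPT}. The same proof applies to every finite algebra with a compatible Taylor term (Corollary~\ref{cor:taylor}).

\subsubsection*{Sources of the methods}
Compatible operations are used to reduce the number of coordinates, in special settings, in~\cite{CDP,G,KS}. Our test algebras generalise the ghost-element construction of~\cite{DHM}. The algorithm relies on Barto and Kazda's characterisation of absorption~\cite{BK}. The main new step is the Merging Lemma~\ref{lem:merge}, which shows that an obstacle to reducing the number of coordinates can be recognised by varying just three of them.

\section{Preliminaries: Dualities and separation}\label{sec:dual}

We follow the conventions of~\cite{DPW2}. Throughout, $\MB$ is a finite algebra and $\CA:=\ISP(\MB)$. Algebras are non-empty. The signature of $\MB$ is arbitrary, except in statements about algorithms, where it is finite.

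A relation is \emph{compatible} if it is a subuniverse of a finite power of~$\MB$. A partial operation is \emph{compatible} if it is a homomorphism $\B\to\MB$ with $\B\le\MB^n$. An \emph{alter ego} $\MT=\langle M;H,R,\T\rangle$ consists of a set $H$ of compatible partial operations, a set $R$ of compatible relations, and the discrete topology. It has \emph{finite type} if $H\cup R$ is finite, and it is \emph{total} if all members of $H$ are total.

For $\A\in\CA$, the set $\hom(\A,\MB)$ forms a closed substructure $D(\A)$ of $\MT^A$. For a closed substructure $\X$ of a non-zero power of~$\MT$, the continuous morphisms $\X\to\MT$ form an algebra $E(\X)\le\MB^X$. Evaluation gives embeddings $\eta_\A\colon\A\to ED(\A)$ and $\varepsilon_\X\colon\X\to DE(\X)$. The alter ego \emph{dualises} $\MB$ if every $\eta_\A$ is an isomorphism. It \emph{fully dualises} $\MB$ if every $\varepsilon_\X$ is an isomorphism as well. It \emph{strongly dualises} $\MB$ if, in addition, each morphism into $\MT$ from a closed substructure of a non-zero power of $\MT$ extends to that power.

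\begin{facts}\label{facts:dual}
We use three results from duality theory.
\begin{enumerate}
\item If $\MT$ has finite type and $\eta_\A$ is an isomorphism for all finite $\A\in\CA$, then $\MT$ dualises~$\MB$ (Willard, Z\'adori; see~\cite[2.2.11]{CD}).
\item Suppose there is a function $\varphi\colon\omega\to\omega$ with the following property: whenever $\B\le\CB\le\MB^n$ and $h\colon\CB\to\MB$ is a homomorphism, there are homomorphisms $f\colon\MB^n\to\MB^m$ and $g\colon f(\CB)\to\MB$ such that $m\le\varphi(|B|)$ and $g\circ f$ agrees with $h$ on~$B$. If $\MB$ is dualisable, then it is strongly dualisable~\cite[Theorem~4.3]{LMW}.
\item If $\MT$ strongly dualises $\MB$, then every compatible partial operation has an extension that is a composite of projections and members of~$H$ \cite[4.6]{DPW1}.
\end{enumerate}
\end{facts}

\begin{definition}
Let $\B\le\A\in\CA$ and $a\in A$. A homomorphism $y\colon\A\to\MB^k$, with $k$ finite, \emph{separates} $a$ from $B$ if $y(a)\notin y(B)$. We call $\CA$ \emph{separable} if such a homomorphism exists whenever $a\notin B$. We call $\CA$ \emph{uniformly separable} if one value of $k$ works for all $\A$, $\B$ and~$a$.
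\end{definition}

\begin{definition}
The algebra $\MB$ has the \emph{factorisation property} if there is $\ell\ge1$ such that, for all $n\ge1$, all $\B\le\MB^n$ and every homomorphism $h\colon\B\to\MB$, there is a homomorphism $f\colon\MB^n\to\MB^\ell$ with $\ker(f|_B)\subseteq\ker h$.
\end{definition}

A \emph{relative congruence} on $\A\in\CA$ is an intersection of kernels of homomorphisms $\A\to\MB$; the empty intersection is allowed. We say that $\CA$ has the \emph{relative congruence extension property} (RCEP) if, for all finite $\B\le\A\in\CA$, each relative congruence on $\B$ is the restriction of one on~$\A$. This holds if $\MB$ is injective in~$\CA$. It also holds if $\CA$ is a variety with the congruence extension property.

\begin{lemma}\label{lem:examples}
Each of the following implies the factorisation property, with $\ell=|M|^2$:
\begin{enumerate}
\item $\CA$ has the RCEP;
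\item $\MB$ generates a congruence-distributive variety;
\item $\MB$ has a compatible semilattice term function~$\wedge$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\colon\B\to\MB$ with $\B\le\MB^n$. The congruence $\ker h$ has at most $|M|$ blocks.

(1) Extend $\ker h$ to a relative congruence $\theta$ on $\MB^n$. For each two blocks of $\ker h$, choose a homomorphism $\MB^n\to\MB$ that distinguishes them and has kernel containing~$\theta$.

(2) Any two blocks are kept apart by a meet-irreducible congruence above $\ker h$. By distributivity, this congruence contains the kernel of a projection.

(3) For $m\in h(B)$, let $p_m$ be the least element of $h^{-1}(m)$. For $b\in B$, we have $h(b)\ge m$ if and only if $b\ge p_m$. This in turn says that $\bigwedge\{b(i)\mid p_m(i)=z\}\ge z$, for each entry $z$ of~$p_m$. So $h(b)$ is determined by at most $|M|^2$ meets of coordinates.
\end{proof}

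\section{Preliminaries: The two term conditions}\label{sec:terms}

For non-empty $Z\subseteq M$, let $T_Z$ be the clone of all term functions $t$ of $\MB$, of positive arity, such that $t(z,\dots,z)=z$ for all $z\in Z$. Put $\MB_Z:=\langle M;T_Z\rangle$. For $x\in M^3$, write $[x]$ for the element $(\iota,x)$ of $\MB^Z\times\MB^3$, where $\iota\colon Z\to M$ is the inclusion map.

\begin{definition}
A \emph{test} is a triple $\tau=(Z,c,d)$ with $c\in Z\subseteq M$ and $d\in M$. Let $\Phi_\tau$ be the set of homomorphisms $f\colon\MB^Z\times\MB^3\to\MB$ such that
\[
f[d,c,c]=f[c,d,c]=f[c,c,d],
\]
and define
\[
N_\tau:=\{\,x\in M^3\mid f[x]=f[c,c,c]\text{ for all }f\in\Phi_\tau\,\}.
\]
For $e,e'\in M$, let $L_\tau(e,e')$ be the subuniverse of $(\MB_Z)^3$ generated by
\[
(c,c,c),\quad(e,e',c),\quad(e,c,e'),\quad(c,e,e').
\]
A set of triples is \emph{thin} if no two of its members differ in exactly one coordinate.
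\end{definition}

The set $N_\tau$ is a subuniverse of $(\MB_Z)^3$. It contains $(c,c,c)$ and is invariant under permutations of the coordinates. In particular, if $(e,e',c)\in N_\tau$, then $L_\tau(e,e')\subseteq N_\tau$.

\begin{definition}\label{def:cond}
We say that $\MB$ satisfies \Cnu\ or \Cma\ if the corresponding statement below holds for every test $\tau=(Z,c,d)$.
\begin{enumerate}
\item[\Cnu] If $(y,c,c)\in N_\tau$, then there is $t\in T_Z$, of some arity, with
\[
t(y,c,\dots,c)=t(c,y,c,\dots,c)=\dots=t(c,\dots,c,y)=c.
\]
\item[\Cma] If $(e,e',c)\in N_\tau$ and $L_\tau(e,e')$ is thin, then there is a ternary $m\in T_Z$ with
\[
m(e,e,c)=c=m(c,e',e').
\]
\end{enumerate}
\end{definition}

To apply results about idempotent algebras, we use a standard localisation.

\begin{definition}\label{def:retract}
Let $c\in Z$, and let $S$ be a subuniverse of $\MB_Z$ containing~$c$. Choose a unary $u\in T_Z$ with $|u(S)|$ as small as possible. Replacing $u$ by a power, assume that $u\circ u=u$. Put $U:=u(S)$, so that $c\in U\subseteq S$. Let $\SB^\circ$ be the algebra on $U$ whose operations are those restrictions $(u\circ t)|_U$, with $t\in T_Z$, that are idempotent. These operations form a clone.
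\end{definition}

\begin{lemma}\label{lem:retract}
For each $t\in T_Z$, there is a unary $u_t\in T_Z$ such that $u_t\circ t$ restricts to an operation of\/~$\SB^\circ$.
\end{lemma}
\begin{proof}
The map $g(x):=u(t(x,\dots,x))$ sends $U$ into~$U$. By the minimality of~$|U|$, it permutes~$U$. Choose $n\ge1$ such that $g^n$ is the identity on~$U$, and put $u_t:=g^{n-1}\circ u$.
\end{proof}

An algebra is \emph{abelian} if $t(\vec x,\vec y)=t(\vec x\,',\vec y)$ implies $t(\vec x,\vec y\,')=t(\vec x\,',\vec y\,')$, for every term function $t$ and all tuples. A \emph{two-element set} is a two-element algebra whose operations are all projections.

\begin{facts}\label{facts:ua}
Let $\UB$ be a finite idempotent algebra.
\begin{enumerate}
\item If $\UB$ is abelian and $\HS(\UB)$ contains no two-element set, then $\UB$ has a Mal'cev term. Indeed, $\UB$ has a Taylor term~\cite{BJ}, and a finite abelian algebra with a Taylor term is affine~\cite{HM}; see also~\cite{BKS}.
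\item If $\UB$ is abelian, then each simple quotient of $\UB$ is solvable and hence abelian~\cite[Chapter~7]{HM}. Such a quotient has no proper subalgebra with more than one element (Valeriote~\cite{V}).
\item Say that $c\in U$ \emph{absorbs} $\UB$ if some term function takes the value $c$ whenever at most one of its arguments differs from~$c$. By Barto and Kazda~\cite[Theorem~2]{BK}, this happens if and only if both of the following hold.
\begin{enumerate}
\item[(J)] There are ternary term functions $q_0,\dots,q_n$ such that $q_0(x,y,z)=x$, $q_n(x,y,z)=z$, $q_i(x,y,y)=q_{i+1}(x,x,y)$ for $i<n$, and $q_i(c,y,c)=c$ for $i\le n$, for all $x,y,z\in U$.
\item[(B)] There are no sets $\varnothing\ne V\subseteq W\subseteq U$, with $c\in W\setminus V$, such that $W^n\setminus(W\setminus V)^n$ is a subuniverse of $\UB^n$ for all $n\ge1$.
\end{enumerate}
\end{enumerate}
\end{facts}

\section{Motivating examples}\label{sec:ex}

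Suppose that a subalgebra of a large power of $\MB$ omits a tuple~$a$, but contains many tuples obtained from $a$ by changing a single entry from $c$ to~$d$. A homomorphism into a small power of $\MB$ must identify some of these tuples. The set $N_\tau$ records which tuples are then forced to have the same image as~$a$. The conditions \Cnu\ and \Cma\ are used to recover $a$ from such tuples. The set $Z$ records the entries of~$a$, which the terms must leave undisturbed.

Neither condition implies the other, even for algebras with the factorisation property.

\begin{example}
Let $\MB=\langle\{0,1\};\to\rangle$ be the implication algebra. Its compatible total operations are the projections and the constant~$1$. For the test $\tau=(\{0\},0,1)$, we get $N_\tau=M^3$. Each term function of $\MB$ lies above a projection, so \Cnu\ fails at $y=1$. On the other hand, $x\vee y\vee z$ is a term function, so \Cma\ holds by Corollary~\ref{cor:wnu} below.
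\end{example}

\begin{example}
Let $\MB$ have underlying set $\mathbb F_2\times\mathbb F_2$ and operations
\[
(x,s)*(y,t):=(x+y,0)\quad\text{and}\quad g(x,s):=(s,0).
\]
Identify $M^n$ with $\mathbb F_2^n\times\mathbb F_2^n$. A subalgebra containing $(x,s)$ also contains $(0,0)$, $(x,0)$ and $(s,0)$. It follows that the compatible partial operations are the restrictions to subalgebras of the maps $(x,s)\mapsto(\lambda(x),\lambda(s))$, with $\lambda$ a linear form. So they all extend to total ones.

If $d=c$, then $N_\tau=\{(c,c,c)\}$. Otherwise $N_\tau=\{x\mid x_1+x_2+x_3=c\}$. In both cases $(y,c,c)\in N_\tau$ forces $y=c$, so \Cnu\ holds. Now take $c=(0,1)$, $Z=\{c\}$ and $d=e=e'=(1,1)$. The clone $T_Z$ consists of projections, and $L_\tau(e,e')=\{ccc,ddc,dcd,cdd\}$ is thin. Hence \Cma\ fails. By Theorem~\ref{thm:dual}, this algebra is not dualisable.
\end{example}

\section{Proof of the Separation Theorem: Merging coordinates}\label{sec:merge}

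In this section, we assume that $\MB$ satisfies \Cnu\ and~\Cma. We write $a[j\mapsto x]$ for the tuple obtained from $a$ by changing its $j$th entry to~$x$. Call a map $M^Y\to M$ \emph{narrow} if it has the form $v\mapsto g(v(j_1),\dots,v(j_r))$, where $g$ is a compatible total operation and $1\le r\le|M|+3$.

\begin{merging}\label{lem:merge}
There is $k\ge|M|+4$ with the following property. Let $Y$ be a finite set with $|Y|>k$, let $\B\le\MB^Y$, and let $a\in M^Y\setminus B$. Assume that, for each $j\in Y$, some member of $B$ differs from $a$ only at~$j$. Let $\B^+$ be the subalgebra generated by $B\cup\{a\}$. Then there is a homomorphism $F$ from $\MB^Y$ to a finite power of\/~$\MB$, with narrow components, such that $F(a)\notin F(B)$ and $F$ is not injective on~$B^+$.
\end{merging}
\begin{proof}
Condition \Cnu\ has only finitely many instances. By adding dummy variables, we can give all the terms it provides a common arity $K\ge3$.

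Let $Z$ be the set of entries of~$a$. For each $z\in Z$, reserve one coordinate at which $a$ has the value~$z$. Order the remaining coordinates linearly. By Ramsey's theorem, if $k$ is large enough in terms of $|M|$ and~$K$, then there is a set $J$ of $K$ unreserved coordinates such that
\begin{gather*}
c:=a(j),\qquad P:=\{\,x\mid a[j\mapsto x]\in B\,\},\\
Q:=\{\,(x,x')\mid a[i\mapsto x,\ j\mapsto x']\in B\,\}
\end{gather*}
do not depend on the choice of $j\in J$, or of $i<j$ in~$J$. By hypothesis, we can pick $d\in P$, and $d\ne c$. Let $\tau:=(Z,c,d)$.

Fix three coordinates in $J$. For $x\in M^3$, let $a\langle x\rangle$ be the result of writing $x$ into these coordinates of~$a$, in increasing order. Since the members of $T_Z$ fix every entry of~$a$, the sets
\[
R:=\{\,x\mid a\langle x\rangle\in B\,\}\quad\text{and}\quad R^+:=\{\,x\mid a\langle x\rangle\in B^+\,\}
\]
are subuniverses of $(\MB_Z)^3$.

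Suppose that there is no homomorphism $F$ as in the statement. Then the following holds.
\begin{itemize}
\item[($\dag$)] Let $p\ne q$ in $R^+$, and let $\Phi$ be a set of homomorphisms $\MB^Z\times\MB^3\to\MB$, each of which identifies $[p]$ and~$[q]$. Then there is $x\in R$ such that $f[x]=f[c,c,c]$ for all $f\in\Phi$.
\end{itemize}
To see this, let $\pi\colon\MB^Y\to\MB^Z\times\MB^3$ be the projection onto the reserved coordinates and the three fixed ones, so that $\pi(a\langle x\rangle)=[x]$. Let the components of $F$ be the maps $f\circ\pi$, for $f\in\Phi$, and the projections onto all coordinates other than the three fixed ones. These components are narrow, and $F$ identifies the distinct elements $a\langle p\rangle$ and $a\langle q\rangle$ of~$B^+$. So $F(a)=F(b)$ for some $b\in B$. This $b$ has the form $a\langle x\rangle$, with $x$ as required.

\smallskip
\emph{Step 1: no member of $R\cap N_\tau$ has two entries equal to~$c$.}
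Otherwise, by the symmetry of $N_\tau$, there is $y\in P$ with $(y,c,c)\in N_\tau$. Apply the $K$-ary term given by \Cnu\ to the tuples $a[j\mapsto y]\in B$, for $j\in J$. The result is~$a$, which contradicts $a\notin B$.

\smallskip
\emph{Step 2: the set $R^+\cap N_\tau$ is thin.}
Suppose that two of its members $p$ and $q$ differ in exactly one coordinate. Let $\Phi$ consist of $\Phi_\tau$ and the projections onto the two coordinates of $M^3$ at which $p$ and $q$ agree. Then ($\dag$) gives a triple that contradicts Step~1.

\smallskip
\emph{Step 3: the contradiction.}
Apply ($\dag$) to $p=(d,c,c)$ and $q=(c,d,c)$, where $\Phi$ consists of $\Phi_\tau$ and the projection onto the last coordinate. We obtain a triple $(e,e',c)\in R\cap N_\tau$. Thus $(e,e')\in Q$, and so $(e,c,e')$ and $(c,e,e')$ also belong to $R\cap N_\tau$. As $(c,c,c)\in R^+$, we have $L_\tau(e,e')\subseteq R^+\cap N_\tau$. By Step~2, condition \Cma\ applies and gives a term function~$m$. Now $R\cap N_\tau$ contains
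\[
m\bigl((e,e',c),(e,c,e'),(c,e,e')\bigr)=\bigl(c,\,m(e',c,e),\,c\bigr),
\]
contrary to Step~1.
\end{proof}

Fix $k$ as in the lemma, and let $R_k$ be the set of all compatible relations of arity at most~$k$.

\begin{lemma}\label{lem:suff}
The alter ego $\langle M;R_k,\T\rangle$ dualises $\MB$, and $\CA$ is uniformly separable.
\end{lemma}
\begin{proof}
Let $\A\in\CA$ be finite, and put $X:=\hom(\A,\MB)$. Then $ED(\A)$ is the algebra of all maps $X\to M$ that preserve~$R_k$. Let $\B\le ED(\A)$ and $a\in ED(\A)\setminus B$. We claim that $a|_Y\notin B|_Y$ for some $Y\subseteq X$ with $|Y|\le k$.

Let $\B^+$ be generated by $B\cup\{a\}$. Among the sets $Y\subseteq X$ with $a|_Y\notin B|_Y$, choose one for which the algebra $\B^+|_Y$ is as small as possible and, subject to this, $Y$ is as small as possible. For each $j\in Y$, some member of $B$ then agrees with $a$ on $Y\setminus\{j\}$.

Suppose that $|Y|>k$, and apply the Merging Lemma to $\B|_Y$ and $a|_Y$ to obtain~$F$. Consider a component $v\mapsto g(v(x_1),\dots,v(x_r))$ of~$F$, where $x_1,\dots,x_r\in Y$. The map $x:=g\circ(x_1,\dots,x_r)$ belongs to~$X$. The graph of $g$ is in~$R_k$, so
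\[
b(x)=g(b(x_1),\dots,b(x_r))\quad\text{for all }b\in B^+.
\]
Let $Y'$ be the set of maps $x$ obtained from the components of~$F$. Then $a|_{Y'}\notin B|_{Y'}$, and $\B^+|_{Y'}\cong F(\B^+|_Y)$ is smaller than $\B^+|_Y$. This contradiction proves the claim.

A map that preserves $R_k$ agrees with an evaluation on each subset of $X$ of size at most~$k$. Taking $\B=\eta_\A(\A)$ in the claim, we see that $\eta_\A$ is surjective. So the alter ego dualises~$\MB$, by Facts~\ref{facts:dual}(1).

Since $\eta_\A$ is an isomorphism, the claim also says that points can be separated from subalgebras of a finite $\A\in\CA$ by homomorphisms into~$\MB^k$. Now let $\B\le\A\in\CA$ be arbitrary, with $a\in A\setminus B$. For each finite $\A_0\le\A$ that contains $a$ and meets~$B$, consider the maps $y\colon A\to M^k$ that are homomorphisms on $\A_0$ and satisfy $y(a)\notin y(B\cap A_0)$. They form a non-empty closed subset of $(M^k)^A$. As $\A$ is locally finite, compactness gives a map lying in all of these sets. It is a homomorphism that separates $a$ from~$B$.
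\end{proof}

\section{Proof of the Separation Theorem: Finding the terms}\label{sec:nec}

We now derive the two conditions from separability. Fix a test $\tau=(Z,c,d)$.

\begin{lemma}\label{lem:term}
Assume that $\CA$ is separable, and let $(e,e',c)\in N_\tau$. Then there are $n\ge2$ and $s\in T_Z$, with variables $v_{ij}$ for $0\le i<j<n$, such that the following holds for each $l<n$. If the variables $v_{lj}$ are given the value~$e$, the variables $v_{il}$ the value~$e'$, and all others the value~$c$, then $s$ takes the value~$c$.
\end{lemma}
\begin{proof}
Let $\A:=\MB^Z\times\MB^\omega$ and $a:=(\iota,(c,c,\dots))$. Let $\B$ be generated by the elements $a_{ij}:=a[i\mapsto e,\ j\mapsto e']$, for $i<j<\omega$.

Consider a homomorphism $y$ from $\A$ to a finite power of~$\MB$. There are $i<j<l$ such that $y$ identifies $a[i\mapsto d]$, $a[j\mapsto d]$ and $a[l\mapsto d]$. Define a homomorphism $\delta\colon\MB^Z\times\MB^3\to\A$ by $\delta(v,x):=(v,w)$, where $w$ has the entries of $x$ at $i,j,l$ and has the value $v(c)$ elsewhere. The components of $y\circ\delta$ belong to~$\Phi_\tau$. Hence
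\[
y(a_{ij})=y\delta[e,e',c]=y\delta[c,c,c]=y(a).
\]
So $a$ cannot be separated from~$B$, and therefore $a\in B$. Write $a=s\bigl((a_{ij})_{i<j<n}\bigr)$ for a term function~$s$. The coordinates in $Z$ show that $s\in T_Z$, and the coordinate $l$ gives the required equation.
\end{proof}

Taking $(e,e')=(y,c)$ and replacing each variable $v_{ij}$ by~$v_i$ gives the first condition.

\begin{corollary}\label{cor:nu}
If $\CA$ is separable, then $\MB$ satisfies~\Cnu.
\end{corollary}

For the second condition, we must turn the term $s$ into a ternary one. We can do this because thinness produces an abelian algebra.

\begin{lemma}\label{lem:thin}
Assume that $L:=L_\tau(e,e')$ is thin. Let $\SB$ and $\SB'$ be the subalgebras of\/ $\MB_Z$ generated by $\{c,e\}$ and $\{c,e'\}$, respectively.
\begin{enumerate}
\item There is an isomorphism $\sigma\colon\SB\to\SB'$ with $\sigma c=c$ and $\sigma e=e'$. For all $x\in S$, the triples $(x,\sigma x,c)$, $(x,c,\sigma x)$ and $(c,x,\sigma x)$ lie in~$L$.
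\item The algebras $\SB$ and $\SB^\circ$ are abelian.
\item If\/ $\SB^\circ$ has a Mal'cev term, then there is $m\in T_Z$ with $m(e,e,c)=c=m(c,e',e')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $G$ be the subuniverse of $(\MB_Z)^2$ generated by $(c,c)$ and $(e,e')$. For $(x,x')\in G$, the triples $(x,x',c)$, $(x,c,x')$ and $(c,x,x')$ lie in~$L$. Since $L$ is thin, $G$ is the graph of a bijection.

(2) Let $t\in T_Z$, and let $\vec x$ and $\vec y$ be tuples from~$S$. Applying $t$ to the triples $(x_i,\sigma x_i,c)$ and $(y_j,c,\sigma y_j)$, we find that
\[
\bigl(t(\vec x,\vec y),\ t(\sigma\vec x,\vec c\,),\ t(\vec c,\sigma\vec y)\bigr)\in L,
\]
where $\vec c$ denotes a constant tuple. Replacing $\vec x$ by $\vec x\,'$ does not change the third entry. So, by thinness, $t(\vec x,\vec y)=t(\vec x\,',\vec y)$ if and only if $t(\sigma\vec x,\vec c\,)=t(\sigma\vec x\,',\vec c\,)$. The latter equation does not involve~$\vec y$. Hence $\SB$ is abelian, and so is its subreduct~$\SB^\circ$.

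(3) Let $p\in T_Z$ restrict to a Mal'cev operation on $U=u(S)$, and define $m(x,y,z):=p(u(x),u(y),u(z))$. Then $m(e,e,c)=c=m(c,e,e)$. Apply $\sigma$ to the second equation.
\end{proof}

Recall that a \emph{weak near-unanimity} operation is an idempotent operation $w$, of arity at least~$3$, that satisfies $w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)$.

\begin{corollary}\label{cor:wnu}
If\/ $\MB$ has a weak near-unanimity term~$w$, then $\MB$ satisfies~\Cma.
\end{corollary}
\begin{proof}
In the setting of Lemma~\ref{lem:thin}, the map $u\circ w$ restricts to a weak near-unanimity operation of~$\SB^\circ$. So $\HS(\SB^\circ)$ contains no two-element set, and Facts~\ref{facts:ua}(1) applies.
\end{proof}

Separability gives information only at the point~$c$. The next lemma shows that this is enough.

\begin{lemma}\label{lem:pointed}
Let $\UB$ be a finite idempotent abelian algebra and let $c\in U$. If no subalgebra of\/ $\UB$ containing $c$ has a two-element set as a quotient, then $\UB$ has a Mal'cev term.
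\end{lemma}
\begin{proof}
We use induction on $|U|$, and may assume that $|U|>1$. Let $\beta$ be a maximal congruence on~$\UB$. By Facts~\ref{facts:ua}(2), the algebra $\UB/\beta$ is abelian and is, up to isomorphism, the only non-trivial member of $\HS(\UB/\beta)$. It is not a two-element set, so it has a Mal'cev term~$p$. The block $c/\beta$ is a proper subalgebra, so it has a Mal'cev term $q$ by induction. Define
\[
s:=q\bigl(p(v_{11},v_{12},v_{13}),\,p(v_{21},v_{22},v_{23}),\,p(v_{31},v_{32},v_{33})\bigr).
\]
Let $I,J\in\{\{1,2\},\{2,3\}\}$. Write $s_{IJ}(x,y)$ for the result of substituting $x$ for the variables indexed by $I\times J$ and $y$ for the others.

In $s_{IJ}(x,c)$, the two arguments of $q$ indexed by $I$ are equal and lie in $c/\beta$, and the remaining argument is~$c$. So $s_{IJ}(x,c)=c$ for all $x\in U$. In particular, $s_{IJ}(x,c)=s_{IJ}(y,c)$. As $\UB$ is abelian, we get $s_{IJ}(x,y)=s_{IJ}(y,y)=y$ for all $x,y\in U$. The four sets $I\times J$ cover all nine indices, so no projection on two elements satisfies these identities. Now apply Facts~\ref{facts:ua}(1).
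\end{proof}

\begin{lemma}\label{lem:ma}
If $\CA$ is separable, then $\MB$ satisfies~\Cma.
\end{lemma}
\begin{proof}
Assume that $(e,e',c)\in N_\tau$ and that $L:=L_\tau(e,e')$ is thin. We use the notation of Lemma~\ref{lem:thin}. By that lemma and Lemma~\ref{lem:pointed}, it suffices to rule out a homomorphism $\varphi$ from a subalgebra of $\SB^\circ$ containing $c$ onto a two-element set. Suppose that $\varphi$ exists, and choose $x$ with $\varphi(x)\ne\varphi(c)$.

We have $(x,\sigma x,c)\in L\subseteq N_\tau$. Let $s$ be the term function that Lemma~\ref{lem:term} provides for this triple. Fix $l<n$. Let $s_l^+$ be the value of $s$ when the variables $v_{lj}$ are set to $x$ and all others to~$c$. Let $s_l^-$ be its value when the variables $v_{il}$ are set to $x$ and all others to~$c$.

Evaluate $s$ in $L$, substituting $(c,x,\sigma x)$ for each $v_{lj}$, the triple $(x,\sigma x,c)$ for each $v_{il}$, and $(c,c,c)$ for the other variables. The result is $(s_l^-,c,\sigma s_l^+)$. Since $L$ also contains $(s_l^-,c,\sigma s_l^-)$ and is thin, we conclude that $s_l^+=s_l^-$.

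The operation $u_s\circ s$ of $\SB^\circ$ acts on the two-element set as the projection onto some variable~$v_{ij}$. Hence $\varphi(u_s(s_i^+))=\varphi(x)$ and $\varphi(u_s(s_i^-))=\varphi(c)$. This contradicts $s_i^+=s_i^-$.
\end{proof}

\section{Proof of the Separation Theorem: The algorithm}\label{sec:alg}

In this section, $\MB$ has finite signature, and we regard nullary operations as constant unary ones. The sets $N_\tau$ can be computed, and so can the members of $T_Z$ of any given arity. Thus \Cma\ is decidable: it involves only ternary and $4$-ary members of~$T_Z$.

Condition \Cnu\ places no bound on arity, and the existence of a term that is near-unanimity on a prescribed subset is undecidable in general~\cite{Mar2}. What helps us is that, for a fixed test $\tau=(Z,c,d)$, the set
\[
S:=\{\,y\in M\mid(y,c,c)\in N_\tau\,\}
\]
is a subuniverse of~$\MB_Z$. Let $u$, $U$ and $\SB^\circ$ be as in Definition~\ref{def:retract}. The argument in the next lemma is standard in absorption theory; compare~\cite[Section~2]{BK}.

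\begin{lemma}\label{lem:abs}
Condition \Cnu\ holds for $\tau$ if and only if $c$ absorbs~$\SB^\circ$.
\end{lemma}
\begin{proof}
If $t\in T_Z$ witnesses the absorption, then $t(u(x_1),\dots,u(x_n))$ witnesses \Cnu\ for every $y\in S$.

Conversely, let $t_y$ witness \Cnu\ for $y\in S$. We may assume that all the $t_y$ have arity~$K$. Put $n:=K|S|$ and $I:=\{1,\dots,n\}\times S$. Each $n$-ary $t\in T_Z$ gives a map $I\to S$, which sends $(i,y)$ to $t(c,\dots,c,y,c,\dots,c)$, with $y$ in position~$i$. These maps form a subuniverse $G$ of $(\MB_Z)^I$.

Suppose that no member of $G$ is constantly~$c$. Take a minimal set $Y\subseteq I$ on which no member of $G$ is constantly~$c$. The $i$th projection gives a map that equals $c$ outside $\{i\}\times S$. So $Y$ meets each set $\{i\}\times S$, and hence $|Y|\ge n$. For each $j\in Y$, choose $g_j\in G$ that equals $c$ on $Y\setminus\{j\}$. There are $K$ indices $j$ for which $g_j(j)$ has the same value~$y$. Applying $t_y$ to these $g_j$ gives a member of $G$ that is constantly $c$ on~$Y$, a contradiction.

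So a single $t\in T_Z$ works for all $y\in S$. Then $u_t\circ t$ witnesses the absorption.
\end{proof}

We do not have a finite list of basic operations for $\SB^\circ$, so we cannot just run the algorithm of~\cite{BK}. We test condition (B) by a closure computation in $\MB$ instead. A related treatment of non-idempotent algebras appears in Kazda and Zhuk~\cite{KZ}.

\begin{lemma}\label{lem:dec}
It is decidable whether $c$ absorbs $\SB^\circ$.
\end{lemma}
\begin{proof}
We use Facts~\ref{facts:ua}(3). Condition (J) is a reachability question about the finite, computable set of ternary operations of~$\SB^\circ$.

For (B), fix sets $\varnothing\ne V\subseteq W\subseteq U$ with $c\in W\setminus V$. Call a finite tuple \emph{marked} if all its entries are in $W$ and at least one is in~$V$. Call a pair $(g,O)$, with $g\colon M\to M$ and $O\subseteq M$, \emph{realised} if there are a term function $t$ of $\MB$ and marked tuples $a_1,\dots,a_n$, with a common index set, such that $g(x)=t(x,\dots,x)$ and $O$ is the set of entries of $t(a_1,\dots,a_n)$.

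We claim that the realised pairs form the least set $\Gamma$ such that:
\begin{enumerate}
\item[(i)] $(\mathrm{id},O)\in\Gamma$ whenever $O\subseteq W$ and $O$ meets $V$;
\item[(ii)] if $f$ is an $r$-ary basic operation, $(g_1,O_1),\dots,(g_r,O_r)\in\Gamma$, and the set $\rho\subseteq O_1\times\dots\times O_r$ projects onto every factor, then $(f(g_1,\dots,g_r),f(\rho))\in\Gamma$.
\end{enumerate}
Induction on terms shows that each realised pair is in~$\Gamma$. Conversely, the pairs in (i) are realised by a variable. For (ii), let $(g_i,O_i)$ be realised by a term $t_i$ and by marked tuples indexed by~$I_i$, with output $o_i\colon I_i\to O_i$. Take the terms $t_i$ to have disjoint sets of variables, and put
\[
I:=\{\,(j_1,\dots,j_r)\in I_1\times\dots\times I_r\mid(o_1(j_1),\dots,o_r(j_r))\in\rho\,\}.
\]
Each projection $I\to I_i$ is surjective, so composing with it takes marked tuples to marked tuples. With these tuples, the term $f(t_1,\dots,t_r)$ realises the new pair. This proves the claim, and shows that the realised pairs can be computed.

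The sets $W^n\setminus(W\setminus V)^n$ are all closed under the operations of $\SB^\circ$ if and only if the following holds: for each realised pair $(g,O)$ such that $g$ is the identity on $Z$ and $u\circ g$ is the identity on~$U$, the set $u(O)$ is contained in $W$ and meets~$V$. This is a finite check.
\end{proof}

\section{The Separation Theorem and its applications}\label{sec:main}

\begin{separation}\label{thm:sep}
Let $\MB$ be any finite algebra. The following are equivalent:
\begin{enumerate}
\item $\ISP(\MB)$ is separable;
\item $\ISP(\MB)$ is uniformly separable;
\item $\MB$ satisfies \Cnu\ and \Cma.
\end{enumerate}
If they hold, then $\MB$ is dualised by $\langle M;R_k,\T\rangle$ for some~$k$. For algebras of finite signature, there is an algorithm that decides whether they hold and, if so, computes such a~$k$.
\end{separation}
\begin{proof}
Clearly (2) implies (1). Corollary~\ref{cor:nu} and Lemma~\ref{lem:ma} show that (1) implies~(3). Lemma~\ref{lem:suff} shows that (3) implies both (2) and the duality. Condition (3) is decidable by Section~\ref{sec:alg}. When it holds, a search finds the terms required by~\Cnu. Their arities determine $k$, as in the proof of the Merging Lemma.
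\end{proof}

Algebras with a near-unanimity term satisfy \Cnu\ trivially, and they satisfy \Cma\ by Corollary~\ref{cor:wnu}. The next application includes affine algebras and algebras with a compatible semilattice term. An algebra is \emph{entropic} if all its basic operations are compatible with it.

\begin{corollary}\label{cor:taylor}
If a finite algebra $\MB$ has an idempotent Taylor term function that is compatible with~$\MB$, then $\MB$ is dualised by an alter ego of finite type. In particular, every finite entropic algebra with a Taylor term is dualisable.
\end{corollary}
\begin{proof}
By Mar\'oti and McKenzie~\cite{MM}, the clone generated by the Taylor operation contains a weak near-unanimity operation~$w$. It is both a term function and compatible. Corollary~\ref{cor:wnu} gives~\Cma. Given a test $\tau=(Z,c,d)$, the homomorphism
\[
(v,x_1,x_2,x_3)\mapsto w\bigl(x_1,x_2,x_3,v(c),\dots,v(c)\bigr)
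\]
belongs to $\Phi_\tau$. So $(y,c,c)\in N_\tau$ implies that $w(y,c,\dots,c)=c$. Thus $w$ itself witnesses~\Cnu.
\end{proof}

The factorisation property gives a converse to the duality statement in Theorem~\ref{thm:sep}.

\begin{lemma}\label{lem:conv}
If\/ $\MB$ is dualisable and has the factorisation property, then $\CA$ is separable.
\end{lemma}
\begin{proof}
Let $\MT$ dualise $\MB$, and let $\ell$ witness the factorisation property. Let $\B\le\A\in\CA$, and assume that $a\in A$ cannot be separated from~$B$. We show that $a\in B$.

Call a homomorphism $y\colon\A\to\MB^\ell$ \emph{adequate} for $x\in D(\B)$ if $\ker(y|_B)\subseteq\ker x$. If $\A$ is finite, then we find an adequate $y$ by embedding $\A$ into a finite power of~$\MB$. Local finiteness and compactness then give one in general, as in the proof of Lemma~\ref{lem:suff}.

Define $\alpha\colon D(\B)\to M$ by $\alpha(x):=x(b)$, where $b\in B$ satisfies $y(b)=y(a)$ for some $y$ that is adequate for~$x$. Given finitely many homomorphisms $y\colon\A\to\MB^\ell$, our assumption provides a single $b\in B$ with $y(b)=y(a)$ for all of them. It follows that $\alpha$ is well defined, and that $\alpha$ agrees with an evaluation on each finite subset of~$D(\B)$. So $\alpha$ preserves all compatible relations and partial operations.

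For $m\in M$, consider the pairs $(x,y)$ such that $y$ is adequate for~$x$ and $x(b)=m$ for all $b\in B$ with $y(b)=y(a)$. They form a closed subset of the compact space $D(\B)\times\hom(\A,\MB^\ell)$. Its projection to $D(\B)$ is $\alpha^{-1}(m)$, which is therefore closed. Thus $\alpha$ is continuous.

By the duality, $\alpha$ is evaluation at some $b_0\in B$. For $z\in\hom(\A,\MB)$, the map $(z,\dots,z)$ is adequate for $z|_B$. Hence $z(b_0)=\alpha(z|_B)=z(a)$. These homomorphisms distinguish the elements of~$A$, so $a=b_0$.
\end{proof}

\begin{dualisability}\label{thm:dual}
Let $\MB$ be a finite algebra with the factorisation property. The following are equivalent:
\begin{enumerate}
\item $\MB$ is dualisable;
\item $\MB$ is dualised by an alter ego of finite type;
\item $\MB$ is fully dualisable;
\item $\MB$ is strongly dualisable;
\item $\ISP(\MB)$ is separable;
\item $\MB$ satisfies \Cnu\ and \Cma.
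\end{enumerate}
A single algorithm decides these conditions for all such algebras of finite signature.
\end{dualisability}
\begin{proof}
Lemma~\ref{lem:conv} and Theorem~\ref{thm:sep} give (1)\,$\Rightarrow$\,(5)\,$\Rightarrow$\,(6)\,$\Rightarrow$\,(2), as well as the algorithm. The hypothesis of Facts~\ref{facts:dual}(2) holds with $\varphi$ constantly~$\ell$, so (2)\,$\Rightarrow$\,(4). Finally, (4)\,$\Rightarrow$\,(3)\,$\Rightarrow$\,(1) holds by definition.
\end{proof}

\begin{remark}
We have not solved the dualisability problem for all finite algebras, and the hypothesis of Theorem~\ref{thm:dual} cannot be dropped. Without it, (1)\,$\Rightarrow$\,(3) fails by~\cite{HW}, and (4)\,$\Rightarrow$\,(2) fails by~\cite{P}.

The implication (1)\,$\Rightarrow$\,(5) fails for the symmetric group~$S_3$, which is dualisable~\cite{DQ}. Let $\rho_i$ be the copy of a fixed $3$-cycle in the $i$th factor of $S_3^\omega$. The elements $\rho_0\rho_i^{-1}$ generate a subgroup that omits~$\rho_0$. Under any homomorphism into a finite group, two factors with positive indices have the same image. This image is abelian, so some $\rho_i$ with $i>0$ is sent to the identity. Hence $\rho_0$ cannot be separated from the subgroup.
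\end{remark}

\section{Dualities without partial operations}\label{sec:total}

Under the RCEP, the strong duality can itself be chosen to have finite type. The proof uses only the following finite part of the RCEP:
\begin{itemize}
\item[($*$)] for $1\le n\le|M|^4$, each relative congruence on a subalgebra of $\MB^n$ is the restriction of one on~$\MB^n$.
\end{itemize}
The induction in the next lemma follows the familiar reduction of congruence extension to principal congruences~\cite{BP,Day}.

\begin{lemma}\label{lem:gen}
Assume $(*)$. Let $\A\in\CA$ be finite. Let $X\subseteq\hom(\A,\MB)$ distinguish the elements of $A$ and be closed under the compatible total operations of arities $1,\dots,|M|^4$. Then every relative congruence $\theta$ on $\A$ is an intersection of kernels of members of~$X$.
\end{lemma}
\begin{proof}
We use induction on $|A|$. The claim holds if $\theta$ is equality. Otherwise, choose $(p,q)\in\theta$ with $p\ne q$. Let $\psi$ be the least relative congruence containing $(p,q)$, and put $X':=\{x\in X\mid x(p)=x(q)\}$.

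Let $(r,s)\in A^2\setminus\psi$, and let $\CB$ be generated by $p,q,r,s$. The members of $X$ have at most $|M|^4$ different restrictions to~$C$. Choose representatives $x_1,\dots,x_n\in X$. Then $\vec x:=(x_1,\dots,x_n)$ embeds $\CB$ into~$\MB^n$. Applying $(*)$ to the image of $\psi|_C$, we find a homomorphism $g\colon\MB^n\to\MB$ such that $g\circ\vec x$ identifies $p$ with $q$ but does not identify $r$ with~$s$. Moreover, $g\circ\vec x\in X'$.

So the kernels of the members of $X'$ intersect in~$\psi$. Thus $X'$ induces a set of homomorphisms on $\A/\psi$ that satisfies the hypotheses of the lemma. Apply the inductive hypothesis to~$\theta/\psi$.
\end{proof}

\begin{corollary}\label{cor:inj}
The quasivariety $\CA$ has the RCEP if and only if $(*)$ holds. The algebra $\MB$ is injective in $\CA$ if and only if each compatible partial operation of arity at most $|M|^4$ extends to a compatible total operation. So both properties are decidable.
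\end{corollary}
\begin{proof}
Assume $(*)$, and let $\B\le\A\in\CA$ be finite. Applying Lemma~\ref{lem:gen} to $\B$ and the set $\{x|_B\mid x\in\hom(\A,\MB)\}$ gives the RCEP.

Now assume that the partial operations of arity at most $|M|^4$ extend. Then $(*)$ holds. By Lemma~\ref{lem:examples}, every compatible partial operation is a restriction of some $g(f_1,\dots,f_\ell)$, with the $f_i$ total and $\ell=|M|^2$. Extending $g$ gives a total extension. So $\MB$ is injective among the finite members of~$\CA$, and hence in $\CA$ by compactness. Both converses are immediate.
\end{proof}

\begin{theorem}\label{thm:rcep}
If $\CA$ has the RCEP and $\MB$ is dualisable, then $\MB$ is strongly dualised by an alter ego of finite type. If\/ $\MB$ is also injective in~$\CA$, then this alter ego can be taken to be total.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:examples} and Theorems~\ref{thm:sep} and~\ref{thm:dual}, some $\langle M;R_k,\T\rangle$ dualises~$\MB$. Let $H$ be the set of all compatible partial operations of arity at most~$|M|^4$, including the nullary ones. If $\MB$ is injective, keep only the total ones. Then $\MT:=\langle M;H,R_k,\T\rangle$ also dualises~$\MB$.

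Let $\X$ be a closed substructure of $\MT^I$, where $I\ne\varnothing$. Let $\A\le\MB^X$ be generated by the projections $\pi_i\colon X\to M$. Identify each $h\in D(\A)$ with the tuple $(h(\pi_i))_{i\in I}$. This makes $D(\A)$ a substructure of $\MT^I$ that contains~$\X$, and the members of $X$ distinguish the elements of~$A$. We show that $\X=D(\A)$.

Let $h\in D(\A)$. If $h$ is constant, then its value is a nullary operation in~$H$, and so $h\in X$. Otherwise, put $\ell:=|M|^2$, and consider a finite $\B\le\A$ on which $h$ is not constant. The congruence $\ker(h|_B)$ has at most $|M|$ blocks. So Lemma~\ref{lem:gen} gives $y\in X^\ell$ with $\ker(y|_B)=\ker(h|_B)$. As $X^\ell$ is compact, there is $y\in X^\ell$ with $\ker y=\ker h$. Thus $h=g\circ y$ for a homomorphism $g\colon y(\A)\to\MB$. Either $g$ or a total extension of $g$ belongs to~$H$, so $h\in X$.

Since $\X=D(\A)$ and $\eta_\A$ is an isomorphism, $\varepsilon_\X$ is an isomorphism. Moreover, each morphism $\X\to\MT$ is evaluation at an element of~$A$. It is therefore a term function of finitely many projections, and so it extends to~$\MT^I$.
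\end{proof}

\begin{theorem}\label{thm:total}
Let $\MB$ be any finite algebra. The following are equivalent:
\begin{enumerate}
\item $\MB$ is strongly dualised by a total alter ego;
\item $\MB$ is strongly dualised by a total alter ego of finite type;
\item $\MB$ is injective in $\ISP(\MB)$ and satisfies \Cnu\ and \Cma.
\end{enumerate}
There is an algorithm that, given a finite algebra of finite signature, decides whether these conditions hold and, if they do, outputs an alter ego as in~\textup{(2)}.
\end{theorem}
\begin{proof}
Assume (1). By Facts~\ref{facts:dual}(3), every compatible partial operation has a compatible total extension. So $\MB$ is injective, by Corollary~\ref{cor:inj}, and has the factorisation property. Theorem~\ref{thm:dual} now gives~(3). Theorems~\ref{thm:sep} and~\ref{thm:rcep} show that (3) implies~(2), and clearly (2) implies~(1).

Condition (3) is decidable by Corollary~\ref{cor:inj} and Theorem~\ref{thm:sep}. When it holds, compute $k$ as in Theorem~\ref{thm:sep}, and output the relations $R_k$ together with all compatible total operations of arity at most~$|M|^4$.
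\end{proof}

\end{document}
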